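# A short proof of the elastica limit for a two-dimensional non-local isoperimetric problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muratov, Novaga and Simon proved that, near critical screening and for large masses, the planar isoperimetric problem with Yukawa repulsion Γ-converges to the $L^1$-relaxation of a weighted sum of the perimeter and the elastica functional. We give a short, self-contained proof of this theorem. We show that a set of low energy can be replaced by a nearby smooth set whose limit energy is at most slightly larger than the original energy. The smooth set is a superlevel set of the characteristic function convolved with a mollifier close to $\frac12e^{-|z|}$. The lower bound then follows from the definition of the relaxation, with no compactness theory for boundary curves and no representation of the relaxed functional.

**Contents.** 1. Introduction · 2. Main results · 3. Preliminaries · 4. Regularization · 5. Γ-convergence · References

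## 1 Introduction

Line tension favors round domains, whereas repulsion between charges favors spreading the mass out. Liquid drop models describe the balance of these two effects, see [7] for a survey. For a planar domain $\Omega$ of prescribed area whose charges are screened, as in a monolayer on an electrolyte, one is led to the energy

$$
P(\Omega)+\frac1{4\pi}\int_\Omega\int_\Omega\frac{e^{-\alpha|x-y|}}{|x-y|}\,dy\,dx, \tag{1.1}
$$

where $P$ is the perimeter and $\alpha>0$ is the inverse screening length.

For large domains, the main effect of the repulsion is to multiply the line tension by $1-\frac1{2\pi\alpha^2}$. When this factor is positive, minimizers of large mass exist by work of Pegon [16], and they are disks by work of Merlet and Pegon [12]. Recent results on the three-dimensional Yukawa model can be found in [4, 5]. Other next-order limits of non-local energies were studied by Muratov and Simon [15], by Chambolle, Novaga and Pagliari [6], and by Knüpfer and Shi [9].

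Muratov, Novaga and Simon [14] considered the regime in which the effective line tension vanishes as the mass grows. They showed that the rescaled energies Γ-converge to the $L^1$-relaxation of

$$
\int_{\partial\Omega}\Big(\sigma+\frac\pi2\kappa^2\Big)\,d\mathcal H^1, \tag{1.2}
$$

where $\kappa$ is the curvature and $\sigma>0$. Theirs is the only proof we know of, and most of it is devoted to the lower bound. They decompose the boundaries into Jordan curves, extract limit curves of class $H^2$, and recover the limit set through winding numbers. They then pass to the limit in the energy after removing several exceptional sets of boundary points. Finally, they return from curves to the relaxed functional by the representation theorem of Bellettini and Mugnai [3], which builds on [2].

Here we prove the same theorem without these steps. To bound the relaxation of (1.2) from above, it suffices to exhibit smooth competitors, and we obtain them by one convolution followed by thresholding. For a suitable mollifier, the squared curvature of the competitor is bounded *pointwise* by the non-local energy density, with an almost optimal constant. Beyond calculus, we use only four textbook facts about sets of finite perimeter.

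Several ingredients are borrowed. The boundary representation of the energy is [14, Lemma 3.1], which follows an idea from [15], and the expansion on smooth sets is [14, Proposition 2.3]. We give short proofs of both. A blowup in the normal direction, which we use in Lemma 4.4, also plays a central role in [14]. Smoothing a set by convolution and thresholding is classical. It underlies the density of smooth sets [1, 11], and it is one step of the scheme of Merriman, Bence and Osher [13], studied for general kernels in [8]. Inequality (4.9) is the elementary observation behind the bathtub principle [10, Theorem 1.14]. What appears to be new is the sharp regularization estimate of Proposition 2.3 and its use in place of the theory of the relaxed functional.

Section 2 contains the statements and a sketch of the argument. In Section 3 we write the energy as a boundary integral. Section 4 constructs the smooth competitor, and Section 5 deduces the Γ-convergence.

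## 2 Main results

Let $\mathcal A_\pi$ be the class of measurable sets $\Omega\subset\mathbb R^2$ with $|\Omega|=\pi$ and $P(\Omega)<\infty$. For $\lambda,\alpha>0$ and $\Omega\in\mathcal A_\pi$, let

$$
F_{\lambda,\alpha}(\Omega):=P(\Omega)-\frac{\lambda^2}{4\pi}\int_\Omega\int_{\Omega^c}\frac{e^{-\lambda\alpha|x-y|}}{|x-y|}\,dy\,dx,
$$

and set $F_{\lambda,\alpha}:=+\infty$ outside $\mathcal A_\pi$. The energy (1.1) of $\lambda\Omega$ equals $\lambda F_{\lambda,\alpha}(\Omega)+\pi\lambda^2/(2\alpha)$, so large masses correspond to large $\lambda$.

It is convenient to measure lengths in units of the screening length. For a set $E$ of finite measure and finite perimeter, we define the *deficit*

$$
D(E):=P(E)-\frac12\int_E\int_{E^c}\frac{e^{-|x-y|}}{|x-y|}\,dy\,dx .
$$

For $\Omega\in\mathcal A_\pi$, a change of variables gives

$$
\lambda^2F_{\lambda,\alpha}(\Omega)=\lambda^2\Big(1-\frac1{2\pi\alpha^2}\Big)P(\Omega)+\frac{1}{2\pi\alpha^4}\,\ell D(\ell\Omega),\qquad \ell:=\lambda\alpha. \tag{2.1}
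$$

A set is called *regular* if it is bounded, open and has $C^\infty$ boundary. The empty set is allowed. For regular sets we write

$$
W(\Omega):=\int_{\partial\Omega}\kappa^2\,d\mathcal H^1,
$$

so that $W(t\Omega)=t^{-1}W(\Omega)$ for $t>0$. On a fixed regular set, the rescaled deficit converges to a multiple of $W$.

**Proposition 2.1** (cf. [14, Proposition 2.3]). *If $\Omega$ is regular, then*

$$
\ell D(\ell\Omega)=\tfrac14W(\Omega)+O(\ell^{-1})\qquad\text{as }\ell\to\infty .
$$

We write $\Omega_n\to\Omega$ if $|\Omega_n\Delta\Omega|\to0$. For $\sigma>0$, let

$$
\tilde F_{\infty,\sigma}(\Omega):=\sigma P(\Omega)+\frac\pi2W(\Omega)
$$

on regular sets. Its relaxation is defined for every measurable $\Omega$ by

$$
F_{\infty,\sigma}(\Omega):=\inf\Big\{\liminf_{j\to\infty}\tilde F_{\infty,\sigma}(\Omega_j):\ \Omega_j\in\mathcal A_\pi\text{ regular},\ \Omega_j\to\Omega\Big\}, \tag{2.2}
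$$

with $\inf\emptyset=+\infty$. Our goal is the following theorem.

**Theorem 2.2** (Muratov, Novaga, Simon [14, Theorem 2.4]). *Suppose that $\lambda_n\to\infty$, that $\alpha_n>\frac1{\sqrt{2\pi}}$, and that*

$$
\sigma_n:=\lambda_n^2\Big(1-\frac1{2\pi\alpha_n^2}\Big)\to\sigma\in(0,\infty).
$$

*Then $\lambda_n^2F_{\lambda_n,\alpha_n}$ Γ-converges to $F_{\infty,\sigma}$ in $L^1$. That is, for every measurable $\Omega\subset\mathbb R^2$:*

*i) every sequence $\Omega_n\to\Omega$ satisfies $\liminf_n\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega_n)\ge F_{\infty,\sigma}(\Omega)$;*

*ii) some sequence $\Omega_n\to\Omega$ satisfies $\limsup_n\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega_n)\le F_{\infty,\sigma}(\Omega)$.*

The lower bound rests on the next statement, which concerns a single set and involves neither $\lambda$ nor $\alpha$.

**Proposition 2.3.** *For every $\varepsilon>0$ there exist $\delta,C>0$ with the following property. If $E\subset\mathbb R^2$ has finite measure, finite perimeter and $D(E)\le\delta$, then there is a regular set $\tilde E$ with*

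$$
|E\Delta\tilde E|\le CP(E),\qquad P(\tilde E)\le(1+\varepsilon)P(E),\qquad W(\tilde E)\le4(1+\varepsilon)D(E).
$$

### 2.1 Outline of the proof

Along a sequence of bounded energy, (2.1) gives $D(\ell_n\Omega_n)=O(\ell_n^{-1})$ with $\ell_n=\lambda_n\alpha_n$. Proposition 2.3 therefore applies and, after rescaling, supplies competitors for (2.2). This is the lower bound. The upper bound follows from Proposition 2.1.

To prove Proposition 2.3, we write $D(E)$ as the boundary integral of a density $d_E(y)\geq 0$ that measures the deviation of $E$ from its tangent half-plane at $y$. We then take

$$
\tilde E=\{k*(\chi_E-\tfrac12)>0\}
$$

for a radial mollifier $k$, normalized so that $\phi(s):=k(s,0)$ has integral one.

The following linearized computation serves only to motivate the choice of $k$. Suppose that $E$ is the subgraph of a small function $g$ with $g(0)=g'(0)=0$. Then the density at the origin and the curvature of $\partial\tilde E$ near the origin are

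$$
d_E(0)\approx\frac14\int_{\mathbb R} g^2\,\frac{e^{-|s|}}{s^2}\,ds,\qquad \kappa\approx-\int_{\mathbb R}\phi''g\,ds .
$$

To leading order, the Cauchy–Schwarz inequality gives

$$
\kappa^2\le4d_E(0)\int_{\mathbb R}(\phi'')^2s^2e^{|s|}\,ds.
$$

For $\phi=\frac12e^{-|s|}$ the last integral equals one, since the weight $s^2$ makes the corner at the origin harmless. This is the constant we need.

Lemma 4.4 proves this inequality, up to a factor close to one, for arbitrary sets of small deficit. Fubini's theorem then turns it into Proposition 2.3.

## 3 Preliminaries

We write $z=(z_1,z_2)$, and $B_r(x)$ is the open disk, with $B_r:=B_r(0)$. For a set $E$ of locally finite perimeter, $\partial^*E$ is the reduced boundary and $\nu$ is the outer unit normal. For open $A$ we put $P(E;A):=\mathcal H^1(\partial^*E\cap A)$. We use the following standard facts, see [1, 11].

* **Gauss–Green formula.** $\int_E\nabla f\,dx=\int_{\partial^*E}f\nu\,d\mathcal H^1$ for all $f\in C^1_c(\mathbb R^2)$.
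* **Lower semicontinuity.** If $\chi_{E_n}\to\chi_E$ in $L^1_{\rm loc}$ and $A$ is open, then $P(E;A)\le\liminf_nP(E_n;A)$.
* **Relative isoperimetric inequality.** $\min\{|B_r\cap E|,|B_r\setminus E|\}\le C P(E;B_r)^2$ with a universal constant $C$.
* **Translation estimate.** If $|E|<\infty$, then $\|\chi_E(\cdot-z)-\chi_E\|_{L^1}\le|z|P(E)$ for all $z\in\mathbb R^2$.

Whenever we write $D(E)$, the set $E$ is understood to have finite measure and finite perimeter. For $y\in\partial^*E$, let

$$
H_y:=\{z:\nu(y)\cdot z<0\},\qquad w(z):=\frac{e^{-|z|}}{|z|^2},
$$

and define

$$
d_E(y):=\frac12\int_{(E-y)\Delta H_y}|\nu(y)\cdot z|\,w(z)\,dz. \tag{3.1}
$$

If $d_E(y)$ is small, then $E-y$ is locally close to $H_y$. Indeed, treating the strip $\{|\nu(y)\cdot z|\le t\}$ and its complement separately, we obtain

$$
\big|((E-y)\Delta H_y)\cap B_L\big|\le4Lt+\frac{2L^2e^L}{t}\,d_E(y)\qquad\text{for all }L,t>0. \tag{3.2}
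$$

**Lemma 3.1** (cf. [14, Lemma 3.1]). *Every set $E$ of finite measure and finite perimeter satisfies*

$$
D(E)=\int_{\partial^*E}d_E\,d\mathcal H^1\ge0 .
$$

*Proof.* Let $f\in C_c^1(\mathbb R^2)$ and $\omega\in\mathbb S^1$. Integration by parts in $r$ gives

$$
\int_0^\infty e^{-r}\big(f(x)-f(x+r\omega)\big)\,dr=-\int_0^\infty e^{-r}\,\omega\cdot\nabla f(x+r\omega)\,dr .
$$

We integrate over $x\in E$, apply the Gauss–Green formula, and integrate over $\omega$. With $z=r\omega$, this yields

$$
\int_E\int_{\mathbb R^2}\frac{e^{-|z|}}{|z|}\big(f(x)-f(x+z)\big)\,dz\,dx=-\int_{\partial^*E}\int_{\mathbb R^2}f(y+z)\,(\nu(y)\cdot z)\,w(z)\,dz\,d\mathcal H^1(y).
$$

Now let $f\to\chi_E$ almost everywhere along a sequence with $0\le f\le1$. The function $|z|w(z)=e^{-|z|}/|z|$ is integrable, and $|E|$ and $P(E)$ are finite. By dominated convergence, the identity thus holds for $f=\chi_E$, in which case its left-hand side is $2P(E)-2D(E)$.

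In polar coordinates we find $\int_{H_y}(\nu(y)\cdot z)\,w(z)\,dz=-2$. Hence

$$
2D(E)=\int_{\partial^*E}\int_{\mathbb R^2}\big(\chi_{E-y}-\chi_{H_y}\big)(z)\,(\nu(y)\cdot z)\,w(z)\,dz\,d\mathcal H^1(y).
$$

Almost everywhere on $(E-y)\Delta H_y$ we have $\chi_{E-y}-\chi_{H_y}=\operatorname{sgn}(\nu(y)\cdot z)$, so the inner integral is $2d_E(y)$. ∎

## 4 Regularization

Throughout this section, $\theta\in(0,1)$ is fixed.

### 4.1 Choice of the mollifier

We first replace $\frac12e^{-|z|}$ by a smooth function with compact support.

**Lemma 4.1.** *There exist $\eta>0$ and a radial function $k\in C_c^\infty(\mathbb R^2)$, with $k\ge0$ everywhere and $k>0$ on $\overline{B_{2\eta}}$, such that $\phi(s):=k(s,0)$ satisfies $\int_{\mathbb R}\phi\,ds=1$ and*

$$
J(a):=\int_{\mathbb R}\phi''(a-s)^2\,s^2e^{|s|}\,ds<1+\theta\qquad\text{for all }|a|\le\eta. \tag{4.1}
$$

*Proof.* Let $\zeta\in C_c^\infty(\mathbb R;[0,1])$ be even and equal to one near $0$. For $h\in(0,1)$, set

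$$
k_h(z):=\tfrac12\,\zeta(h|z|)\,e^{-\sqrt{|z|^2+h^2}},\qquad\phi_h(s):=k_h(s,0).
$$

The function $\rho(s)=\sqrt{s^2+h^2}$ satisfies $\rho\ge|s|$, $|\rho'|\le1$ and $|s\rho''|\le1$. Therefore

$$
0\le\phi_h(s)\le e^{-|s|},\qquad |s\,\phi_h''(s)|\le C(1+|s|)e^{-|s|},
$$

with $C$ independent of $h$. For $s\ne0$, both $\phi_h(s)$ and $\phi_h''(s)$ tend to $\frac12e^{-|s|}$ as $h\to0$. By dominated convergence,

$$
\int_{\mathbb R}\phi_h\,ds\to1,\qquad\int_{\mathbb R}(\phi_h'')^2s^2e^{|s|}\,ds\to\frac14\int_{\mathbb R}s^2e^{-|s|}\,ds=1 .
$$

Thus, for small $h$, the function $k:=k_h/\int_{\mathbb R}\phi_h\,ds$ has the required normalization and satisfies $J(0)<1+\theta$. Since $J$ is continuous and $k(0)>0$, any sufficiently small $\eta$ will do. ∎

We fix such $k$ and $\eta$, as well as $R>0$ with $\operatorname{supp}k\subset B_R$. For a measurable set $E$, let

$$
u_E:=k*\big(\chi_E-\tfrac12\big)\in C^\infty(\mathbb R^2),\qquad\Sigma_E:=\{u_E=0\}.
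$$

As $k$ is radial, this construction commutes with rigid motions, and so does (3.1). As $k\in C_c^\infty$, convergence $\chi_{E_n}\to\chi_E$ in $L^1_{\rm loc}$ implies $u_{E_n}\to u_E$ in $C^2_{\rm loc}$.

At points of $\Sigma_E$ where the gradient of $u=u_E$ does not vanish, the curvature of $\Sigma_E$ is

$$
\kappa_E=-\frac{(\partial_2u)^2\,\partial_{11}u-2\,\partial_1u\,\partial_2u\,\partial_{12}u+(\partial_1u)^2\,\partial_{22}u}{|\nabla u|^3}. \tag{4.2}
$$

For the half-plane $H:=\{z_2<0\}$ we have

$$
u_H(z)=U(z_2),\qquad\text{where}\quad U(0)=0,\quad U'(t)=-\int_{\mathbb R}k(s,t)\,ds\le0. \tag{4.3}
$$

In particular, $U'(0)=-1$, $U'<0$ on $[-2\eta,2\eta]$, and $U$ vanishes only at $0$.

### 4.2 Local estimates for the level set

A set of small deficit is close to a half-plane near every point of $\Sigma_E$.

**Lemma 4.2.** *Let $D(E_n)\to0$ and $0\in\Sigma_{E_n}$ for all $n$. After passing to a subsequence and applying a fixed rotation, we have $\chi_{E_n}\to\chi_H$ in $L^1_{\rm loc}$, and hence $u_{E_n}\to u_H$ in $C^2_{\rm loc}$.*

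This allows us to compare the lengths of $\Sigma_E$ and $\partial^*E$ at the scale $\eta$.

**Lemma 4.3.** *There exists $\delta_0>0$ such that, whenever $D(E)\le\delta_0$, $x\in\Sigma_E$ and $y\in B_\eta(x)$, we have $\nabla u_E(x)\ne0$ and*

$$
\mathcal H^1(\partial^*E\cap B_\eta(x))\ge2\eta(1-\theta),\qquad\mathcal H^1(\Sigma_E\cap B_\eta(y))\le2\eta(1+\theta). \tag{4.4}
$$

The main estimate is the pointwise bound for the curvature.

**Lemma 4.4.** *There exists $\delta\in(0,\delta_0]$ such that, whenever $D(E)\le\delta$, $x\in\Sigma_E$ and $y\in\partial^*E\cap B_\eta(x)$, we have*

$$
(1-\theta)\,\kappa_E(x)^2\le4\,d_E(y). \tag{4.5}
$$

*Proof of Lemma 4.2.* The condition $u_{E_n}(0)=0$ says that

$$
\int_{E_n}k\,dz=\int_{E_n^c}k\,dz=\tfrac12\|k\|_{L^1}.
$$

Hence both $B_R\cap E_n$ and $B_R\setminus E_n$ have measure at least $\|k\|_{L^1}/(2\|k\|_{L^\infty})$. The relative isoperimetric inequality gives $P(E_n;B_R)\ge c$ for some $c>0$ independent of $n$. By Lemma 3.1, there are points $y_n\in\partial^*E_n\cap B_R$ with

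$$
d_{E_n}(y_n)\le D(E_n)/c\to0.
$$

After passing to a subsequence and rotating, we may assume that $y_n\to(a,b)$ and that the normals to $E_n$ at $y_n$ converge to $e_2$. Letting first $n\to\infty$ and then $t\to0$ in (3.2), we see that $\chi_{E_n}\to\chi_{\{z_2<b\}}$ in $L^1_{\rm loc}$. Therefore $0=u_{E_n}(0)\to U(-b)$, which forces $b=0$. ∎

*Proof of Lemma 4.3.* If the lemma is false, there are counterexamples $E_n,x_n,y_n$ with $D(E_n)\to0$. We translate so that $x_n=0$, apply Lemma 4.2, and write $u_n:=u_{E_n}$. We show that all three assertions hold for large $n$, which is a contradiction.

First, $\nabla u_n(0)\to-e_2\neq0$ by (4.3). Second, lower semicontinuity gives

$$
\liminf_{n\to\infty}P(E_n;B_\eta)\ge P(H;B_\eta)=2\eta .
$$

Third, (4.3) shows that $|\partial_1u_n|<\theta|\partial_2u_n|$ on $B_{2\eta}$ for large $n$. For $z,z'\in\Sigma_{E_n}\cap B_{2\eta}$, Rolle's theorem on the segment from $z$ to $z'$ then gives $|z_2-z_2'|\le\theta|z_1-z_1'|$. Since $B_\eta(y_n)\subset B_{2\eta}$, the set $\Sigma_{E_n}\cap B_\eta(y_n)$ is the graph of a $\theta$-Lipschitz function over a subset of an interval of length $2\eta$. Its length is thus at most $2\eta(1+\theta)$. ∎

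*Proof of Lemma 4.4.* If the lemma is false, there are sets $E_n$ with $\delta_0\ge D(E_n)\to0$ and points $x_n\in\Sigma_{E_n}$ and $y_n\in\partial^*E_n\cap B_\eta(x_n)$ such that $\kappa_n:=\kappa_{E_n}(x_n)$ and $d_n:=d_{E_n}(y_n)$ satisfy

$$
4d_n<(1-\theta)\kappa_n^2. \tag{4.6}
$$

In particular, $\kappa_n\ne0$. We pass to subsequences without relabeling.

*Step 1: Choose coordinates.* Lemma 4.2, applied to $E_n-x_n$, together with (4.2) and (4.3), shows that $\kappa_n\to0$. By (4.6), also $d_n\to0$.

We now move each $E_n$ rigidly so that $y_n=0$ and $\nu(y_n)=e_2$, and we write $u_n:=u_{E_n}$. Then

$$
2d_n=\int_{E_n\Delta H}|z_2|\,w(z)\,dz. \tag{4.7}
$$

By (3.2), we have $\chi_{E_n}\to\chi_H$ in $L^1_{\rm loc}$, and so $u_n\to u_H$ in $C^2_{\rm loc}$. Recall that $|x_n|<\eta$, that $u_n(x_n)=0$, and that $U$ vanishes only at $0$. We may therefore assume that $x_n\to(a,0)$ with $|a|\le\eta$.

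*Step 2: Write the curvature as an integral over $E_n\Delta H$.* Formula (4.2) reads

$$
\kappa_n=p_n\,\partial_{11}u_n(x_n)+q_n\,\partial_1u_n(x_n),
$$

where, by (4.3),

$$
p_n:=-\frac{(\partial_2u_n)^2}{|\nabla u_n|^3}(x_n)\to-1,\qquad q_n:=\frac{2\,\partial_2u_n\,\partial_{12}u_n-\partial_1u_n\,\partial_{22}u_n}{|\nabla u_n|^3}(x_n)\to0 .
$$

Since $u_H$ does not depend on $z_1$, the derivatives $\partial_1u_n$ and $\partial_{11}u_n$ agree with those of $u_n-u_H=k*(\chi_{E_n}-\chi_H)$. Moreover, $\chi_{E_n}-\chi_H=\operatorname{sgn}(z_2)\chi_{E_n\Delta H}$ almost everywhere. Thus

$$
\kappa_n=\int_{E_n\Delta H}\operatorname{sgn}(z_2)\,\psi_n(z)\,dz,\qquad\psi_n(z):=(p_n\,\partial_{11}k+q_n\,\partial_1k)(x_n-z). \tag{4.8}
$$

The functions $\psi_n$ are supported in $B_{R+\eta}$. They converge uniformly to a continuous function $\psi$ with $\psi(s,0)=-\phi''(a-s)$.

*Step 3: Compare the two integrals.* By (4.7) and (4.8),

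$$
\begin{aligned}
\kappa_n^2-2d_n&=\int_{E_n\Delta H}\big(\kappa_n\operatorname{sgn}(z_2)\,\psi_n(z)-|z_2|\,w(z)\big)\,dz\\
&\le\int_{\mathbb R^2}\big(\kappa_n\operatorname{sgn}(z_2)\,\psi_n(z)-|z_2|\,w(z)\big)_+\,dz .
\end{aligned} \tag{4.9}
$$

The domain of integration no longer involves $E_n$, so holes, overhangs and small components need no separate treatment. We substitute $z=(s,\kappa_nt)$, use $\kappa_n\operatorname{sgn}(\kappa_nt)=|\kappa_n|\operatorname{sgn}(t)$, and divide by $\kappa_n^2$. Together with (4.6), this gives

$$
\frac{1+\theta}2<1-\frac{2d_n}{\kappa_n^2}\le\int_{\mathbb R}\int_{\mathbb R}\big(\operatorname{sgn}(t)\,\psi_n(s,\kappa_nt)-|t|\,w(s,\kappa_nt)\big)_+\,dt\,ds. \tag{4.10}
$$

The integrand is at most $M:=\sup_n\|\psi_n\|_{L^\infty}$. Where it is positive, we have $(s,\kappa_nt)\in B_{R+\eta}$, and hence $|s|\le R+\eta$ and $|t|\le M/\inf_{B_{R+\eta}}w$. Dominated convergence therefore applies. Since $\kappa_n\to0$, the right-hand side of (4.10) tends to

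$$
\int_{\mathbb R}\int_{\mathbb R}\big(\operatorname{sgn}(t)\,\psi(s,0)-|t|\,w(s,0)\big)_+\,dt\,ds=\int_{\mathbb R}\frac{\psi(s,0)^2}{2\,w(s,0)}\,ds=\frac{J(a)}2 .
$$

Thus $J(a)\ge1+\theta$, contradicting (4.1). ∎

### 4.3 Constructing the regular competitor

It remains to integrate the local estimates.

*Proof of Proposition 2.3.* Choose $\theta\in(0,1)$ with $(1+\theta)(1-\theta)^{-2}\le1+\varepsilon$, and let $k,\eta,R,\delta$ be as above. Given $E$ with $D(E)\le\delta$, set

$$
\tilde E:=\{u_E>0\}.
$$

Since $|E|<\infty$, we have $k*\chi_E(x)\to0$ as $|x|\to\infty$, so $\{u_E\ge0\}$ is compact. By Lemma 4.3, zero is a regular value of $u_E$. Hence $\tilde E$ is regular, $\partial\tilde E=\Sigma_E$, and the curvature of $\partial\tilde E$ is $\kappa_E$.

*Step 1: Estimate the symmetric difference.* Let $m:=\|k\|_{L^1}$. On $E\Delta\tilde E$ we have $|k*\chi_E-m\chi_E|\ge m/2$. By the translation estimate,

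$$
\frac m2|E\Delta\tilde E|\le\int_{\mathbb R^2}k(z)\,\|\chi_E(\cdot-z)-\chi_E\|_{L^1}\,dz\le mR\,P(E).
$$

This is the first inequality, with $C=2R$.

*Step 2: Estimate the length and the curvature.* Let $f\ge0$ on $\Sigma_E$ and $g\ge0$ on $\partial^*E$ be Borel functions such that $f(x)\le g(y)$ whenever $|x-y|<\eta$. By (4.4) and Fubini's theorem,

$$
\begin{aligned}
2\eta(1-\theta)\int_{\Sigma_E}f\,d\mathcal H^1&\le\int_{\Sigma_E}\int_{\partial^*E\cap B_\eta(x)}g(y)\,d\mathcal H^1(y)\,d\mathcal H^1(x)\\
&=\int_{\partial^*E}g(y)\,\mathcal H^1(\Sigma_E\cap B_\eta(y))\,d\mathcal H^1(y)\\
&\le2\eta(1+\theta)\int_{\partial^*E}g\,d\mathcal H^1 .
\end{aligned}
$$

In the last line we used that either $\Sigma_E\cap B_\eta(y)$ is empty or (4.4) applies to $y$.

The choice $f=g=1$ gives $P(\tilde E)\le(1+\varepsilon)P(E)$. By (4.5), we may also choose $f=(1-\theta)\kappa_E^2$ and $g=4d_E$. With Lemma 3.1, this gives $W(\tilde E)\le4(1+\varepsilon)D(E)$. ∎

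## 5 Γ-convergence

### 5.1 Upper bound

For a regular set, the density (3.1) can be computed circle by circle.

*Proof of Proposition 2.1.* All error terms below are uniform in $y\in\partial\Omega$. For $\rho>0$, let

$$
\mu(y,\rho):=\frac12\int_{\{\omega\in\mathbb S^1:\ \rho\omega\in(\Omega-y)\Delta H_y\}}|\nu(y)\cdot\omega|\,d\mathcal H^1(\omega)\in[0,2].
$$

Lemma 3.1 and polar coordinates give

$$
\ell D(\ell\Omega)=\ell^2\int_{\partial\Omega}\int_0^\infty e^{-r}\mu(y,r/\ell)\,dr\,d\mathcal H^1(y). \tag{5.1}
$$

Choose coordinates with $y=0$ and $\nu(y)=e_2$. In a disk $B_{\rho_0}$ whose radius is independent of $y$, the set $\Omega$ is the subgraph of a function $g$ with $|g'|\le\frac12$ and

$$
g(s)=-\tfrac12\kappa(y)s^2+O(|s|^3).
$$

For $\rho<\rho_0$, the circle $\partial B_\rho$ meets the graph in exactly two points $(s_\pm,g(s_\pm))$, where $s_\pm=\pm\rho+O(\rho^3)$. Up to endpoints, the domain of integration in $\mu$ consists of the two arcs joining $\pm e_1$ to the directions of these points. Their lengths $\vartheta_\pm\in[0,\pi/2)$ satisfy

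$$
\sin\vartheta_\pm=\frac{|g(s_\pm)|}{\rho}=\tfrac12|\kappa(y)|\rho+O(\rho^2).
$$

Consequently,

$$
\mu(y,\rho)=\tfrac12(1-\cos\vartheta_+)+\tfrac12(1-\cos\vartheta_-)=\tfrac18\kappa(y)^2\rho^2+O(\rho^3).
$$

Since $\mu$ and $\kappa$ are bounded, the estimate $|\mu(y,\rho)-\frac18\kappa(y)^2\rho^2|\le C\rho^3$ extends to all $\rho>0$ after enlarging $C$. Inserting it into (5.1) and using $\int_0^\infty r^2e^{-r}\,dr=2$ proves the claim. ∎

### 5.2 Lower bound

Under the assumptions of Theorem 2.2 we have $2\pi\alpha_n^2\to1$. Hence, for $\Omega\in\mathcal A_\pi$, identity (2.1) takes the form

$$
\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega)=\sigma_nP(\Omega)+c_n\,\ell_nD(\ell_n\Omega), \tag{5.2}
$$

where $\ell_n:=\lambda_n\alpha_n\to\infty$ and $c_n:=(2\pi\alpha_n^4)^{-1}\to2\pi$.

**Proposition 5.1.** *Under the assumptions of Theorem 2.2, if $\Omega_n\to\Omega$, then*

$$
F_{\infty,\sigma}(\Omega)\le\liminf_{n\to\infty}\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega_n).
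$$

*Proof.* We may assume that the right-hand side is a finite number $\Lambda$. Passing to a subsequence, we may also assume that it is a limit and that $\Omega_n\in\mathcal A_\pi$ for all $n$. In particular, $|\Omega|=\pi$.

Both terms in (5.2) are non-negative, and $\sigma>0$. Thus $P(\Omega_n)$ and $\ell_nD(\ell_n\Omega_n)$ are bounded. It follows that $D(\ell_n\Omega_n)\to0$ and

$$
\sigma P(\Omega_n)+2\pi\,\ell_nD(\ell_n\Omega_n)\to\Lambda .
$$

Fix $\varepsilon>0$. For large $n$, Proposition 2.3 applies to $E_n:=\ell_n\Omega_n$. By scaling, the regular sets $\tilde\Omega_n:=\ell_n^{-1}\tilde E_n$ satisfy

$$
|\Omega_n\Delta\tilde\Omega_n|\le\frac{C}{\ell_n}P(\Omega_n),\qquad P(\tilde\Omega_n)\le(1+\varepsilon)P(\Omega_n),\qquad W(\tilde\Omega_n)\le4(1+\varepsilon)\,\ell_nD(\ell_n\Omega_n).
$$

Therefore $\tilde\Omega_n\to\Omega$ and $\limsup_n\tilde F_{\infty,\sigma}(\tilde\Omega_n)\le(1+\varepsilon)\Lambda$.

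To restore the mass constraint, let $t_n:=(\pi/|\tilde\Omega_n|)^{1/2}$, so that $t_n\to1$. The sets $t_n\tilde\Omega_n$ are regular and belong to $\mathcal A_\pi$. By the continuity of dilations in $L^1$,

$$
|(t_n\tilde\Omega_n)\Delta\Omega|\le t_n^2\,|\tilde\Omega_n\Delta\Omega|+|(t_n\Omega)\Delta\Omega|\to0 .
$$

These sets are thus admissible in (2.2), and

$$
F_{\infty,\sigma}(\Omega)\le\liminf_{n\to\infty}\Big(\sigma t_nP(\tilde\Omega_n)+\frac{\pi}{2t_n}W(\tilde\Omega_n)\Big)\le(1+\varepsilon)\Lambda .
$$

Letting $\varepsilon\to0$ finishes the proof. ∎

### 5.3 Concluding arguments

*Proof of Theorem 2.2.* Part i) is Proposition 5.1.

For part ii), we may assume that $F_{\infty,\sigma}(\Omega)<\infty$, since otherwise the constant sequence works. By (2.2), there are regular sets $\Omega^j\in\mathcal A_\pi$ with

$$
|\Omega^j\Delta\Omega|\le\frac1j,\qquad\tilde F_{\infty,\sigma}(\Omega^j)\le F_{\infty,\sigma}(\Omega)+\frac1j .
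$$

For each fixed $j$, identity (5.2) and Proposition 2.1 give

$$
\lim_{n\to\infty}\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega^j)=\sigma P(\Omega^j)+\frac{2\pi}4W(\Omega^j)=\tilde F_{\infty,\sigma}(\Omega^j).
$$

Choose $n_1<n_2<\dots$ such that $\lambda_n^2F_{\lambda_n,\alpha_n}(\Omega^j)\le F_{\infty,\sigma}(\Omega)+2/j$ for all $n\ge n_j$. Setting $\Omega_n:=\Omega^j$ for $n_j\le n<n_{j+1}$ gives the required sequence. ∎
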